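# Realizing homomorphisms by partial homology equivalences: arbitrary coefficients, non-spin manifolds, and dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Ye asked when a homomorphism $\alpha:\pi_1X\to G$ is induced by a map, or a cobordism, that preserves homology in degrees at least 2. They answered this for CW complexes with coefficients in $\mathbb Z/p$ or a subring of $\mathbb Q$. For manifolds of dimension at least 5 they treated integer coefficients, under a spin or torsion-freeness hypothesis. We give necessary and sufficient conditions for every abelian coefficient group, for all CW complexes, all finite complexes, and all closed smooth manifolds of dimension at least 5. We then determine exactly the coefficient groups for which the manifold criterion remains valid for orientable 4-manifolds. They include all fields. We also answer a question of Su and Ye on finite homology 2-spheres.

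## 1. Introduction

Throughout, $A$ is an abelian group of constant coefficients, and homology without coefficients is integral. The letter $p$ denotes a prime. Relative groups of a map are those of its mapping cylinder. Manifolds are smooth unless stated otherwise.

### 1.1 Known results

Let $X$ be a connected CW complex and $\alpha:\pi_1X\to G$ a homomorphism. We seek a map $X\to Y$ with $\pi_1Y=G$ that induces $\alpha$ and induces isomorphisms on $H_q(-;A)$ for all $q\ge2$. Surjectivity of $H_2(\alpha;A)$ is necessary. Special cases go back to Kervaire [K], Quillen, Bousfield [Bo] and Levin (see [D]). The best general results I know are the following.

* **Su and Ye [SY, Theorem 1.1].** Surjectivity suffices if $A$ is $\mathbb Z/p$ or a subring of $\mathbb Q$. If $X$ is finite and $G$ is finitely presented, then $Y$ can be finite.
* **Su and Ye [SY, Theorem 1.3].** Let $A=\mathbb Z$, let $G$ be finitely presented, and let $X$ be a closed orientable manifold of dimension at least 5. If $X$ is spin or $\ker H_1(\alpha)$ is torsion-free, surjectivity suffices with $Y$ a cobordism. They note that their proof works only over $\mathbb Z$. (Orientability is implicit there; see (W1) below.)
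* **Ye [Y1, Y2]** treats "$G$-dense" coefficient rings, possibly twisted, assuming that $H_1(\alpha)$ is injective with those coefficients. His manifold theorem assumes dimension at least 5, and assumes that $X$ is spin unless 2 is invertible.
* **Broto, Levi and Oliver [BLO, Proposition A.5]** decide when a plus construction over a commutative ring $R$ exists. There $\alpha$ is onto and $H_1(\ker\alpha;R)=0$. See [CS] for a functorial version.

### 1.2 New results for complexes

We work in every degree. Fix $k\geq2$ and a map $u:X\to B$ of connected CW complexes. An **$A$-realization** of $u$ is a CW complex $Y\supset X$ with a $k$-connected map $g:Y\to B$ extending $u$, such that
$$H_q(X;A)\to H_q(Y;A)\quad\text{is bijective for all }q\ge k.$$
Here $k$-connected means bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. Put
$$M=H_k(B,X).$$

The original problem is the case $k=2$, $B=BG$. In that case there is an exact sequence
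$$0\to\operatorname{coker}H_2(\alpha)\to M\to\ker H_1(\alpha)\to0. \tag{1}$$

Consider three conditions.

* **(S)** The map $u_*:H_k(X;A)\to H_k(B;A)$ is onto.
* **(I)** Either $\operatorname{Tor}(M,A)=0$, or $A$ is a torsion group and $M/p^eM$ is free over $\mathbb Z/p^e$ whenever $A$ has an element of order $p^e$.
* **(F)** Either $\operatorname{Tor}(M,A)=0$, or $A$ has finite exponent $m$ and $M/mM$ is free over $\mathbb Z/m$.

For $k=2$ and $B=BG$, Hopf's theorem shows that (S) means that $H_2(\alpha;A)$ is onto.

**Theorem A.**

1. *An $A$-realization exists if and only if (S) and (I) hold.*
2. *Suppose that $X$ is finite and $B$ has finite $k$-skeleton. A finite $A$-realization exists if and only if (S) and (F) hold.*

*In both cases $Y$ can be obtained by attaching cells of dimension at most $k+1$.*

This identifies exactly the coefficients for which the statement of [SY, Theorem 1.1] is true.

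**Corollary A′.** *Surjectivity of $H_2(\alpha;A)$ implies realizability for all $(X,\alpha)$ if and only if $A$ is torsion-free or a direct sum of groups of prime order. It implies finite realizability for all finite $X$ and finitely presented $G$ if and only if $A$ is torsion-free or an $\mathbb F_p$-vector space for some $p$.*

For example, take $X=\mathbb{RP}^2$ and $G=1$. Over $\mathbb Z/4$ there is no realization. Over $\mathbb Z/6$ there is a realization, but no finite one.

### 1.3 New results for manifolds

Let $X$ be a closed connected $n$-manifold and $G$ a finitely presented group. Take $k=2$ and $B=BG$. A **realizing cobordism** over $A$ is a compact connected cobordism $(W;X,X')$ with $\pi_1W=G$, such that $X\subset W$ induces $\alpha$ and induces isomorphisms on $H_q(-;A)$ for $q\geq 2$.

Call a prime **$A$-regular** if multiplication by it on $A$ is injective but not surjective. Consider two more conditions.

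* **(W1)** $w_1(X)\in u^*H^1(G;\mathbb Z/2)$.
* **(W2)** If 2 is $A$-regular, then either $w_2(X)\in u^*H^2(G;\mathbb Z/2)$, or $w_2(X)$ is nonzero on $\ker\big(H_2(X)\to H_2(G)\big)$.

**Theorem B.** *Let $n\ge5$. A realizing cobordism over $A$ exists if and only if (S), (F), (W1) and (W2) hold. It can be built from handles of index 1, 2 and 3, so that $\pi_1X'\cong G$.*

For $A=\mathbb Z$ and $X$ orientable, either extra hypothesis of Su and Ye, together with (S), forces (W2). In general (W2) can fail. For $X=\mathbb{RP}^5$ and $G=1$ we have $H_2(X)=0$ and $w_2(X)\neq0$. So there is no realizing cobordism over $\mathbb Z$, although there is one over every field. The connected sum of $\mathbb{RP}^5$ with the non-spin $S^3$-bundle over $S^2$ satisfies neither of their hypotheses, but it has a realizing cobordism over $\mathbb Z$ with $G=1$.

The handle constructions of [SY, Y2] need embedded 2-spheres and do not apply in dimension 4. Nevertheless the following holds smoothly, with no restriction on the fundamental groups.

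**Theorem C.**

1. *Let $X$ be an orientable 4-manifold. Suppose that $M$ has no $p$-torsion for any $A$-regular prime $p$. Then a realizing cobordism over $A$ exists if and only if (S) and (F) hold.*
2. *Suppose that some prime is $A$-regular. Then there are a parallelizable 4-manifold $X$ and a homomorphism from $\pi_1X$ to a finite group that satisfy (S), (F), (W1) and (W2) but have no realizing cobordism over $A$, even a topological one.*

*Hence the criterion of Theorem B is valid for all orientable 4-manifolds if and only if no prime is $A$-regular.*

In particular, over any field, surjectivity of $H_2(\alpha)$ is the only condition for orientable manifolds of dimension at least 4. Over $\mathbb Z$, the torsion-free case of [SY, Theorem 1.3] extends to dimension 4, by (1), and the spin case does not. In dimension 3 the criterion fails over every field (Remark 9).

Finally, we answer the question in [SY, Remark 2.3(iii)] affirmatively, for all commutative rings.

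**Theorem D.** *Let $R\neq0$ be a commutative ring. A finitely presented group $G$ is the fundamental group of a finite complex with the $R$-homology of $S^2$ if and only if $H_1(G;R)=0$ and $H_2(G;R)$ is a cyclic $R$-module.*

We do not treat twisted coefficients. Nor do we give a criterion for individual 4-manifolds outside the hypotheses of Theorem C(1).

## 2. Reduction to algebra

An **$A$-cover** of an abelian group $M$ is an epimorphism $\varphi:D\to M$ of abelian groups such that $\operatorname{Tor}(D,A)=0$ and $\varphi\otimes A$ is bijective.

By the exact sequence of a pair, $X\subset Y$ induces isomorphisms on $H_q(-;A)$ for all $q\ge k$ if and only if
$$H_q(Y,X;A)=0\ \text{ for }q>k,\quad\text{and}\quad \partial:H_k(Y,X;A)\to H_{k-1}(X;A)\text{ is injective.} \tag{2}$$

**Lemma 1.** *Let $g:Y\to B$ be a $k$-connected extension of $u$. Put $D=H_k(Y,X)$ and $\varphi=g_*:D\to M$. If $Y$ is an $A$-realization, then (S) holds and $\varphi$ is an $A$-cover. The converse holds if $H_q(Y,X)=0$ for $q>k$.*

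*Proof.* The groups $H_q(B,Y)$ vanish for $q\le k$, with any coefficients. So $\varphi$ and
$$g_A:H_k(Y,X;A)\to H_k(B,X;A)$$
are onto, and $H_{k-1}(Y,X)\cong H_{k-1}(B,X)$. Comparing the two universal coefficient sequences shows that $g_A$ is bijective if and only if $\varphi\otimes A$ is.

The map $\partial$ in (2) is $\partial_B\circ g_A$, where $\partial_B$ is the boundary map of $(B,X)$. Since $g_A$ is onto, $\partial$ is injective if and only if both factors are. Injectivity of $\partial_B$ is equivalent to (S).

Finally, $\operatorname{Tor}(D,A)$ is a quotient of $H_{k+1}(Y,X;A)$. If $H_q(Y,X)=0$ for $q>k$, these two groups are equal and all higher groups $H_q(Y,X;A)$ vanish. Both assertions now follow from (2). ∎

The next lemma refines the usual cell-attachment argument by prescribing the integral relative homology.

**Lemma 2.** *Let $\varphi:D\to M$ be any epimorphism of abelian groups. There is a $k$-connected extension $g:Y\to B$ of $u$, obtained by attaching cells of dimension at most $k+1$, such that*
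$$H_k(Y,X)=D,\qquad g_*=\varphi,\qquad H_q(Y,X)=0\ \text{ for } q>k.$$
*It is finite if $X$ and the $k$-skeleton of $B$ are finite and $D$ is finitely generated.*

*If a given class $\theta\in H^{k+1}(B,X;\mathbb Z/2)$ is nonzero on $H_{k+1}(B,X)$, we can also arrange that $g^*\theta=0$.*

*Proof.* Regard $X$ as a subcomplex of $B$. The group $H_k(X\cup B^{(k)},X)$ is a subgroup of a cellular chain group, so it is free. Lift its surjection onto $M$ to a map into $D$.

Choose generators of $\ker\varphi$. For each one, wedge a $k$-sphere onto $X\cup B^{(k)}$ and map it constantly to $B$. Call the result $P$. The map $P\to B$ is $k$-connected, and $F=H_k(P,X)$ is free. Sending the new spheres to the chosen generators extends our lift to an epimorphism
$$\lambda:F\to D$$
such that $\varphi\lambda$ is the natural map $F\to M$.

The group $L=\ker\lambda$ is free and lies in
$$\ker(F\to M)=\operatorname{im}\big(\partial:H_{k+1}(B,P)\to F\big).$$
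Choose $z_i\in H_{k+1}(B,P)$ whose boundaries form a basis of $L$. The pair $(B,P)$ is $k$-connected, so the relative Hurewicz map in degree $k+1$ is onto. Represent each $z_i$ by a map $(D^{k+1},S^k)\to(B,P)$. Use these maps to attach $(k+1)$-cells to $P$ and to extend the map to $B$.

The resulting map $g:Y\to B$ is still $k$-connected. The boundary map $H_{k+1}(Y,P)\to H_k(P,X)$ is the inclusion $L\subset F$. The sequence of the triple therefore gives the stated homology. Under the finiteness hypotheses every choice can be made finite.

For the last assertion, note that $H^{k+1}(P,X;\mathbb Z/2)=0$. So $\theta$ lifts to a class $\tilde\theta\in H^{k+1}(B,P;\mathbb Z/2)$. By hypothesis, the image of $H_{k+1}(B,X)$ in $H_{k+1}(B,P)$ contains a class $z$ with $\tilde\theta(z)=1$. This class has $\partial z=0$. Replace $z_i$ by $z_i+z$ whenever $\tilde\theta(z_i)=1$. Then $g^*\tilde\theta$ vanishes on every cell of $(Y,P)$, and hence $g^*\theta=0$. ∎

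## 3. Existence of covers, and Theorems A and D

We use the standard fact that $\operatorname{Tor}(D,A)=0$ if and only if there is no prime $p$ for which both $D$ and $A$ have $p$-torsion. If $\varphi:D\to M$ is an $A$-cover with kernel $N$, the Tor sequence gives
$$N\otimes A\cong\operatorname{Tor}(M,A). \tag{3}$$

**Lemma 3.** *A group $M$ has an $A$-cover if and only if (I) holds. A finitely generated $M$ has a finitely generated $A$-cover if and only if (F) holds. In the latter case we can arrange that either $D=M$, or the order of the torsion subgroup of $D$ acts invertibly on $A$.*

*Proof.* If $\operatorname{Tor}(M,A)=0$, take $D=M$. Assume from now on that both $M$ and $A$ have $\ell$-torsion for some prime $\ell$.

*Necessity of (I).* Let $D\to M$ be an $A$-cover with kernel $N$. The group $N$ is not torsion. Otherwise an element of order $\ell$ in $M$ would lift to an element of finite order divisible by $\ell$, whereas $D$ has no $\ell$-torsion. By (3), $N\otimes A$ is torsion. Since $N\otimes\mathbb Q\neq0$, it follows that $A$ is torsion.

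Let $a\in A$ have order $p^e$, with $e\geq1$. Then $D$ has no $p$-torsion. The $p$-primary part $A_p$ is a summand of $A$, and $\operatorname{Tor}(D,A_p/\langle a\rangle)=0$. Therefore
$$D/p^eD=D\otimes\langle a\rangle\longrightarrow D\otimes A\cong M\otimes A$$
is injective. This map kills the image of $N$, so $N\subset p^eD$. Hence
$$M/p^eM\cong D/p^eD.$$
Since $D$ has no $p$-torsion, any lift of a basis of $D/pD$ is a $\mathbb Z/p^e$-basis of $D/p^eD$. This proves (I).

*Necessity of (F).* If $D$ is finitely generated, then $N$ has a summand $\mathbb Z$. By (3), $A$ is a summand of $\operatorname{Tor}(M,A)$, so it has finite exponent $m$. For each maximal prime power $p^e$ dividing $m$, the preceding paragraph gives $M/p^eM\cong(\mathbb Z/p^e)^s$, where $s=\operatorname{rank}D$. Thus $M/mM\cong(\mathbb Z/m)^s$.

*Sufficiency of (F).* Suppose that $M/mM\cong(\mathbb Z/m)^s$. Write $M=M'\oplus T$, where $T$ consists of the elements of finite order prime to $m$. The group $M'$ has torsion only at primes dividing $m$, and $\dim M'/pM'=s$ for every $p\mid m$. By the structure theorem there is a surjection $\mathbb Z^s\to M'$.

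Take $D=\mathbb Z^s\oplus T$. Then $\operatorname{Tor}(D,A)=0$, and $|T|$ acts invertibly on $A$. The surjection $D/mD\to M/mM$ is bijective by counting. Since $mA=0$, we get $D\otimes A\cong M\otimes A$.

*Sufficiency of (I).* We use Banaschewski's model [Ba] of Enochs' torsion-free cover [E], and prove the properties needed. Let $E$ be the injective hull of $M$. Set
$$D=\{h\in\operatorname{Hom}(\mathbb Q,E):h(1)\in M\},\qquad\varphi(h)=h(1).$$
The map $\varphi$ is onto because $E$ is injective. The group $D$ is torsion-free because it lies in a rational vector space.

If $h(1)=0$, then $h(1/p)$ has order 1 or $p$. It therefore lies in the essential subgroup $M$, and so $h/p\in D$. This shows that $\ker\varphi\subset pD$ for every $p$.

Suppose that $A$ has an element of order $p^e$. By (I), the surjection $D/p^eD\to M/p^eM$ splits. Its kernel $K$ is a direct summand contained in $p(D/p^eD)$. Hence $K=pK=\dots=p^eK=0$.

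Thus $\varphi\otimes A'$ is bijective for every finite subgroup $A'\subset A$. Since $A$ is the directed union of these subgroups, $\varphi\otimes A$ is bijective. ∎

**Proof of Theorem A.** Lemmas 1 and 3 give necessity. For sufficiency, take the cover given by Lemma 3, realize it by Lemma 2, and apply Lemma 1. ∎

**Proof of Corollary A′.** The listed groups satisfy (I), respectively (F), for every $M$.

Conversely, suppose that $A$ has $p$-torsion. Take $X=S^1\cup_p e^2$ and $G=1$. Then (S) holds and $M=\mathbb Z/p$. Condition (I) forces $A$ to be torsion with no element of order $p^2$. Applying this to each such $p$ gives the first assertion. Condition (F) forces $A$ to have exponent $p$, which gives the second. ∎

**Proof of Theorem D.** Necessity follows from Hopf's theorem.

Conversely, $H_1(G)\otimes R=0$ implies that $H_1(G)$ is finite of order invertible in $R$. Hence $H_2(G;R)=H_2(G)\otimes R$. Write
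$$H_2(G)=\mathbb Z/d_1\oplus\dots\oplus\mathbb Z/d_s,\qquad d_s\mid\dots\mid d_2\mid d_1,\quad s\geq2,$$
where the values $d_i=0$ and $d_i=1$ are allowed. The module $(R/d_2R)^2$ is a quotient of $H_2(G;R)$, so it is cyclic. Since $R$ is commutative, this forces $R/d_2R=0$. Thus $T=\bigoplus_{i\ge2}\mathbb Z/d_i$ is finite of order invertible in $R$.

Apply Lemma 2 with $X$ a point, $B=BG$, $k=2$ and the surjection $\mathbb Z\oplus T\to H_2(G)$. We obtain a finite complex $Y$ with $\pi_1Y=G$, $H_2(Y)=\mathbb Z\oplus T$ and no higher homology. It has the $R$-homology of $S^2$. ∎

The following lemma explains the role of regular primes in the manifold theorems.

**Lemma 4.** *If $p$ is $A$-regular, the kernel $N$ of any finitely generated $A$-cover is finite of order prime to $p$.*

*Proof.* The group $\operatorname{Tor}(M,A)$ is a finite direct sum of torsion subgroups of $A$. It has no $p$-torsion, so it is $p$-divisible. By (3), $(N/pN)\otimes(A/pA)=0$. Since $A/pA\ne0$, we get $N=pN$. As $N$ is finitely generated, the claim follows. ∎

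## 4. Proof of Theorem B

From now on $k=2$. We build $B=BG$ from $X$ by attaching finitely many 1-cells and 2-cells, followed by higher cells. Lemma 2 then attaches only cells of dimensions 1, 2 and 3.

We first recall surgery below the middle dimension [W, Chapter 1], in the form needed here.

**Lemma 5.** *Let $Z$ be a compact connected $n$-manifold, possibly with boundary. Let $Y$ be obtained from $Z$ by attaching finitely many cells of dimensions $1,\dots,d$, where $n\ge2d-1$. Suppose that the stable tangent bundle of $Z$ extends to a stable bundle $\xi$ over $Y$.*

*Then one can attach corresponding handles to $Z\times[0,1]$ along $\operatorname{int}Z\times\{1\}$ to obtain a manifold $W$ and a homotopy equivalence $h:W\to Y$ relative to $Z$, with $TW$ stably isomorphic to $h^*\xi$. If $\partial_+W$ is the upper boundary, then $(W,\partial_+W)$ is $(n-d)$-connected.*

*Proof.* Treat the cells in order of increasing dimension. When we reach an $r$-cell, the dual handles of the manifold already built have index at least $n+1-r\ge r$. So the attaching map can be moved into the upper boundary. There it can be embedded, since $2(r-1)<n$.

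The bundle $\xi$ over the cell determines a stable framing of the normal bundle of this sphere. Since $\pi_{r-1}(O/O(n-r+1))=0$, it comes from an actual framing. Attach the handle with that framing. Both $h$ and the stable bundle isomorphism then extend. The last assertion follows from the indices of the dual handles. ∎

Now put
$$\theta=\delta w_2(X)\in H^3(B,X;\mathbb Z/2).$$
For an extension $g:Y\to B$ of $u$, the class $w_2(X)$ extends to $Y$ if and only if $g^*\theta=0$. Also $\langle\theta,z\rangle=\langle w_2(X),\partial z\rangle$, and $\partial H_3(B,X)=\ker(H_2(X)\to H_2(G))$. The universal coefficient sequence is
$$0\to\operatorname{Ext}(M,\mathbb Z/2)\to H^3(B,X;\mathbb Z/2)\to\operatorname{Hom}(H_3(B,X),\mathbb Z/2)\to0.$$
It follows that
$$\text{(W2) fails}\iff 2\text{ is $A$-regular and }\theta\text{ is a nonzero element of }\operatorname{Ext}(M,\mathbb Z/2). \tag{4}$$
In particular, (W2) holds if $M$ has no 2-torsion.

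If $\theta$ lies in the Ext subgroup, naturality gives, in the notation of Lemma 1,
$$g^*\theta=\varphi^*\theta\in\operatorname{Ext}(D,\mathbb Z/2)\subset H^3(Y,X;\mathbb Z/2). \tag{5}$$

**Proposition 6.** *Suppose that (S), (F), (W1) and (W2) hold, with $X$ of any dimension. Then there is a finite $A$-realization $Y$, with relative cells of dimensions 1, 2 and 3, over which the stable tangent bundle of $X$ extends. If $X$ is orientable, the extension can be chosen orientable.*

*Proof.* Choose a finitely generated $A$-cover $\varphi:D\to M$. We first find a realization with $g^*\theta=0$. If $\theta$ is nonzero on $H_3(B,X)$, Lemmas 2 and 1 provide one.

Otherwise $\theta\in\operatorname{Ext}(M,\mathbb Z/2)$. By (5) it suffices to arrange $\varphi^*\theta=0$ before applying those lemmas. There are three cases.

* If 2 is $A$-regular, then $\theta=0$ by (4).
* If $A$ has 2-torsion, then $D$ has none, so $\operatorname{Ext}(D,\mathbb Z/2)=0$.
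* If 2 acts invertibly on $A$, take the extension $0\to\mathbb Z/2\to D'\to D\to0$ classified by $\varphi^*\theta$. The composite $D'\to M$ is again an $A$-cover, and $\theta$ pulls back to zero on $D'$. Replace $D$ by $D'$.

So $w_2(X)$ extends to $Y$. By (W1), $w_1(X)$ extends too. We extend it by zero if $X$ is orientable.

The map
$$(w_1,w_2):BO\to K(\mathbb Z/2,1)\times K(\mathbb Z/2,2)$$
is bijective on $\pi_i$ for $i\le3$. Since $(Y,X)$ has cells of dimension at most 3, there is no obstruction to lifting the two extended classes to $BO$ relative to $X$. ∎

**Proof of Theorem B.** Sufficiency follows from Proposition 6 and Lemma 5 with $d=3$. The pair $(W,X')$ is 2-connected, so $\pi_1X'\cong G$.

Conversely, let $W$ be a realizing cobordism. Theorem A gives (S) and (F). The Stiefel–Whitney classes of $X$ extend to $W$. This gives (W1), and it gives $g^*\theta=0$ for the classifying map $g:W\to B$.

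Suppose that 2 is $A$-regular and $\theta\in\operatorname{Ext}(M,\mathbb Z/2)$. By Lemmas 1 and 4, the kernel of $\varphi:H_2(W,X)\to M$ has odd order. So $\varphi^*$ is injective on $\operatorname{Ext}(M,\mathbb Z/2)$. By (5), $\theta=0$. Now (4) gives (W2). ∎

## 5. Dimension four

We split the construction into two steps. The required change in $H_1$ is made with 1-handles and 2-handles only. The remaining change in $\pi_1$ is made by a homology cobordism, which we obtain in the boundary of a 6-manifold. We begin with the second step, a relative form of Kervaire's construction of homology spheres [K].

### 5.1 Homology cobordisms

**Proposition 7.** *Let $X$ be a closed connected orientable $n$-manifold with $n\ge4$. Suppose that $H_1(B,X)$ and $H_2(B,X)$ are killed by an integer $t\geq1$. Then there is a cobordism $(U;X,X)$ with $\pi_1U=G$ such that the inclusion of either end induces $\alpha$ and is a $\mathbb Z[1/t]$-homology equivalence.*

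*Proof.* Put $\Lambda=\mathbb Z[1/t]$. Conditions (S), (F) and (W1) hold for the coefficients $\Lambda$. If 2 is $\Lambda$-regular, then $t$ is odd and $M$ has no 2-torsion. So (W2) holds as well.

Proposition 6 gives a complex $Y$ with an orientable stable bundle. We have $H_*(Y,X;\Lambda)=0$. In degrees above 2 this follows from (2). In degrees at most 2 the groups agree with those of $(B,X)$, by the proof of Lemma 1.

Attach the cells of $(Y,X)$ to $Z=X\times[0,1]$ along $X\times\{1/2\}$. Since $\dim Z\ge5$, Lemma 5 applies with $d=3$. It gives an orientable $(n+2)$-manifold $Q\simeq Y$. Its upper boundary $U$ has boundary $\partial Z=X\sqcup X$.

The pair $(Q,U)$ is 2-connected, so $\pi_1U=G$. Poincaré–Lefschetz duality gives
$$H_i(Q,U;\Lambda)\cong H^{n+2-i}(Q,Z;\Lambda)=0.$$
For either end of $U$, the composite $X\to U\to Q\simeq Y$ is homotopic to the original inclusion. Hence $X\to U$ induces $\alpha$ and is a $\Lambda$-homology equivalence. ∎

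**Corollary 8.** *Let $R\ne0$ be a ring and $X$ a closed connected orientable manifold of dimension at least 4. A homomorphism $\alpha$ from $\pi_1X$ to a finitely presented group is induced by an $R$-homology cobordism if and only if $H_1(\alpha;R)$ is bijective and $H_2(\alpha;R)$ is onto. Both ends can be taken to be $X$.*

*Proof.* Necessity follows from Hopf's theorem. Conversely, the hypotheses give $H_i(B,X)\otimes R=0$ for $i=1,2$. These finitely generated groups are therefore finite of order invertible in $R$. Apply Proposition 7. ∎

### 5.2 Proof of Theorem C(1)

Necessity follows from Theorem A. Assume (S) and (F), and choose the finitely generated cover $\varphi:D\to M$ of Lemma 3. Write $D=D_0\oplus T$, with $D_0$ free and $T$ finite of order $t$.

The integer $t$ acts invertibly on $A$. By Lemma 3 we need only check this when $D=M$. In that case each prime dividing $t$ acts injectively on $A$, because $\operatorname{Tor}(D,A)=0$. By hypothesis it is not $A$-regular, so it acts bijectively. Consequently
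$$D_0\otimes A\cong M\otimes A. \tag{6}$$

**Step 1: a relative 2-complex.** Take $P\to B$ and $\lambda:F=H_2(P,X)\to D$ from the proof of Lemma 2. Let $C_2\to C_1$ be the cellular chain complex of $(P,X)$. Its kernel is $F$ and its image is free, so $C_2=F\oplus C'$ for some $C'$. Choose $F_0\subset F$ that $\lambda$ maps isomorphically onto $D_0$.

Let $P^1$ be the union of $X$ and the 1-cells. By the relative Hurewicz theorem, a basis of
$$F_0\oplus C'\subset C_2=H_2(P,P^1)$$
can be represented by maps $(D^2,S^1)\to(P,P^1)$. Attach 2-cells to $P^1$ along their boundaries. This gives a complex $P_0$ and a map $P_0\to P$. The relative chain complex of $(P_0,X)$ is the subcomplex $F_0\oplus C'\to C_1$. Hence
$$H_1(P_0,X)\cong H_1(B,X),\qquad H_2(P_0,X)=D_0, \tag{7}$$
and the map from the second group to $M$ is $\varphi|_{D_0}$.

**Step 2: thickening.** Since $H^3(P_0,X;\mathbb Z/2)=0$, the class $w_2(X)$ extends to $P_0$. As in Proposition 6, the stable tangent bundle extends to an orientable bundle over $P_0$. Lemma 5 with $d=2$ gives an orientable 5-dimensional cobordism $(V;X,X')$ with $V\simeq P_0$ and with $(V,X')$ 2-connected.

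By (6), (7) and universal coefficients, $H_2(V,X;A)\cong H_2(B,X;A)$. By (S), this group injects into $H_1(X;A)$. The groups $H_q(V,X;A)$ vanish for $q>2$. So by (2), the inclusion $X\subset V$ is an isomorphism on $H_q(-;A)$ for $q\ge2$.

**Step 3: correcting the fundamental group.** Since $(V,X')$ is 2-connected, $H_i(B,X')\cong H_i(B,V)$ for $i\le2$. The sequence of the triple $(B,V,X)$ and (7) then give
$$H_1(B,X')=0,\qquad H_2(B,X')\cong M/\varphi(D_0).$$
The second group is a quotient of $T$. Apply Proposition 7 to the map $X'\to B$ to get a $\mathbb Z[1/t]$-homology cobordism $U$. Set
$$W=V\cup_{X'}U.$$

Since $\pi_1X'\cong\pi_1V$, van Kampen's theorem gives $\pi_1W=G$, with $X\subset W$ inducing $\alpha$. Since $A$ is a $\mathbb Z[1/t]$-module,
$$H_*(W,V;A)=H_*(U,X';A)=0.$$
Thus $W$ is a realizing cobordism. ∎

### 5.3 Proof of Theorem C(2)

Let $p$ be $A$-regular. Put $m=p$ if $p$ is odd, and $m=4$ if $p=2$. Choose a prime $\ell$ with $\gcd(\ell-1,m^2)=m$. Any prime $\ell\equiv1+m\pmod{m^2}$ will do, and such primes exist by Dirichlet's theorem. Let $L=L(m,1)$ be the lens space, and set
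$$X=L\times S^1,\qquad G=PSL_{m^2}(\mathbb F_\ell).$$
The manifold $X$ is parallelizable. For $A=\mathbb Z$ one may take $X=L(3,1)\times S^1$ and $G=PSL_9(\mathbb F_7)$.

By a theorem of Steinberg, $H_1$ and $H_2$ of $SL_r(\mathbb F_\ell)$ vanish for $r\ge5$; see [M, §§5, 9]. The center of $SL_{m^2}(\mathbb F_\ell)$ is generated by $\zeta I$, where $\zeta$ is a primitive $m$-th root of unity. So $H_1(G)=0$, and the class $c\in H^2(G;\mathbb Z/m)$ of this central extension evaluates as an isomorphism $H_2(G)\to\mathbb Z/m$.

**The homomorphism.** On a basis $e_0,\dots,e_{m-1}$ of $\mathbb F_\ell^m$, define
$$a_0e_i=e_{i+1}\ \ (i<m-1),\qquad a_0e_{m-1}=\zeta e_0,\qquad b_0e_i=\zeta^ie_i.$$
Then
$$a_0^m=\zeta I,\qquad b_0^m=I,\qquad b_0a_0b_0^{-1}=\zeta a_0.$$
Let $a$ and $b$ be the block sums of $m$ copies of $a_0$ and of $b_0$. Both have determinant 1. Their images $\bar a,\bar b\in G$ commute, and $\bar a$ has order $m$. Define
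$$\alpha:\pi_1X=\mathbb Z/m\times\mathbb Z\to G$$
by sending the two generators to $\bar a$ and $\bar b$.

The group $H_2(X)\cong\mathbb Z/m$ is generated by the torus on these two generators. Up to sign, $u^*c$ evaluates on this torus as the commutator $[b,a]=\zeta I$, which generates the center. Hence
$$u_*:H_2(X)\to H_2(G)\quad\text{is bijective.} \tag{8}$$

Since $H_1(G)=0$, condition (S) follows. By (1), $M\cong H_1(X)=\mathbb Z/m\oplus\mathbb Z$. Since $A$ has no $p$-torsion, (F) holds. Conditions (W1) and (W2) hold because $X$ is parallelizable.

Let $s$ generate $H^1(S^1;\mathbb Z/m)$. In the Künneth decomposition, write
$$u^*c=y+xs,\qquad y\in H^2(L;\mathbb Z/m),\quad x\in H^1(L;\mathbb Z/m).$$
The class $xs$ has order $m$, by the evaluation on the torus. The class $y$ also has order $m$. Indeed, the central extension restricts over $\langle\bar a\rangle$ to the cyclic group $\langle a\rangle$ of order $m^2$, and $H^2(\mathbb Z/m;\mathbb Z/m)\to H^2(L;\mathbb Z/m)$ is injective.

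**The contradiction.** Suppose that $W$ is a topological realizing cobordism over $A$, with classifying map $g:W\to B$. It is orientable because $H_1(W)=0$. Its homology is finitely generated, and Lemma 1 applies to it.

Since $M\to H_1(X)$ is injective, the cokernel of $H_2(X)\to H_2(W)$ is $N=\ker(H_2(W,X)\to M)$. By Lemma 4, $N$ is finite of order prime to $p$. By (8), $H_2(W)\cong\mathbb Z/m\oplus N$. So evaluation of $g^*c$ is an isomorphism
$$H_2(W;\mathbb Z/m)\to\mathbb Z/m,$$
and $g^*c$ generates $H^2(W;\mathbb Z/m)$.

Let $z\in H_2(X;\mathbb Z/m)$ be Poincaré dual to $y-xs$. Since $y^2=0$ and $s^2=0$,
$$\langle u^*c,z\rangle=\langle(y+xs)(y-xs),[X]\rangle=0.$$
Thus $z$ maps to zero in $H_2(W;\mathbb Z/m)$. Viewed in $\partial W$, it is the boundary of a class in $H_3(W,\partial W;\mathbb Z/m)$. By Poincaré–Lefschetz duality, $y-xs$ is then the restriction of a class in $H^2(W;\mathbb Z/m)$. Hence
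$$y-xs=j(y+xs)$$
for some integer $j$. The two Künneth components give $j\equiv1$ and $j\equiv-1\pmod m$. This is impossible, since $m\ge3$. ∎

The last sentence of Theorem C follows. If no prime is $A$-regular, part (1) applies to every orientable 4-manifold, and (W1) and (W2) hold trivially. Otherwise part (2) gives a counterexample.

**Remark 9 (dimension three).** Let $A\ne0$ have no $p$-torsion for some $p$. This covers $\mathbb Z$ and every field. Take $X=L(p,1)$ and $G=1$. All four conditions of Theorem B hold.

A realizing cobordism $W$ would be simply connected, with $H_2(W)\otimes A\cong H_2(X;A)=0$. So $H_2(W)$ would be finite, and $H_2(W,\partial W)\cong H^2(W)=0$. Then $H_1(\partial W)$ would inject into $H_1(W)=0$, contradicting $H_1(X)=\mathbb Z/p$. Hence dimension four is the lowest dimension from which the criterion holds over a field.
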